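# Fixed and Moving Base Points in the Riemannian Chambolle–Pock Algorithm

Claude

*Autonomous unpublished manuscript*

**Abstract.** The convergence theorem for the linearized Riemannian Chambolle–Pock algorithm on Hadamard manifolds assumes a sign condition on the iterates, and it was left open whether this condition is needed. We show that it can be dropped if and only if the manifold is flat. On every other Hadamard manifold, and for every base point, there is a strongly convex problem whose solution the algorithm misses for all step sizes and all initial values. We then prove that the same iteration converges, with no condition on the iterates, once its base point is moved according to a descent test. For a finite-valued outer function and a bounded sublevel set, the resulting method treats the original problem rather than its linearization. On strongly convex problems it attains the accelerated Euclidean rate $O(N^{-2})$. This covers isotropic and anisotropic total variation denoising on every Hadamard manifold.

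**AMS subject classifications.** 49M29, 90C26, 90C60, 53C20

## 1 Introduction

The primal-dual method of Chambolle and Pock (2011) is a standard tool for non-smooth convex problems in imaging. It needs only two proximal maps, a linear operator and its adjoint. On strongly convex problems such as the Rudin–Osher–Fatemi (ROF) model, its accelerated form has an error of order $N^{-2}$ after $N$ steps. Ouyang and Xu (2021) give a lower bound of the same order for the duality gap of first-order methods. Valkonen (2014) extended the method to non-linear operators.

Less is known for data with values in a Hadamard manifold. The anisotropic ROF model can be minimized by the cyclic proximal point algorithm (Bačák 2014a; Weinmann, Demaret and Storath 2014). It can also be treated by the Douglas–Rachford algorithm of Bergmann, Persch and Steidl (2016), whose analysis requires constant curvature. For general non-smooth objectives, the subgradient method has rate $N^{-1/2}$ in the convex case and $N^{-1}$ in the strongly convex case (Zhang and Sra 2016); see Díaz, Grimmer and McPherson (2026) for bundle methods. Accelerated Riemannian methods, such as that of Martínez-Rubio and Pokutta (2023), address smooth objectives.

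Our starting point is the paper of Bergmann, Herzog, Silva Louzeiro, Tenbrinck and Vidal-Núñez (2021). They consider the problem
$$\text{Minimize}\quad \Phi(p):=F(p)+G(\Lambda(p)),\qquad p\in\mathcal M, \tag{1.1}$$
linearize $\Lambda$ at a base point $m$, and derive a Riemannian Chambolle–Pock algorithm (RCPA). Their Theorem 4.3 asserts convergence to a saddle point of the linearized problem under a condition $C(k)\ge0$, which involves both the iterates and the unknown solution. They ask whether this condition can be removed, and they list convergence rates and varying base points as further open problems. Diepeveen and Lellmann (2021) apply a Newton method to the associated optimality system. They point out that its connection with (1.1) has been established only in Euclidean space.

In this paper we settle the question about $C(k)$ and replace the conditional theorem by one that involves only the data.

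- With a fixed base point, the condition can be dropped exactly on flat manifolds (Theorem 3.1). Even the ROF model admits periodic orbits (Proposition 5.1).
- Under the remaining hypotheses alone, no method based on the proximal map of $F$ is efficient. The number of steps can be exponential in the dimension (Theorem 3.3).
- With a moving base point, no condition on the iterates is needed. We obtain solutions of the optimality system of (1.1) itself, minimizers if $\Phi$ is convex, and the rate $O(N^{-2})$ if $\Phi$ also grows quadratically (Theorems 4.1 and 4.5). We are not aware of an earlier $O(N^{-2})$ guarantee for the ROF model on curved manifolds.

Repeated linearization of $\Lambda$ is the idea behind prox-linear methods; see Drusvyatskiy and Paquette (2019). Stationarity guarantees for such methods on embedded manifolds are given by He et al. (2025) and Zheng et al. (2025). We borrow the distinction between descent and null steps from bundle methods, and geodesic averaging from Zhang and Sra (2016). The new point in our analysis is that, as long as the descent test fails, the iterates stay close enough to the base point for curvature to be harmless.

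Section 2 collects geometric estimates and recalls the RCPA. Section 3 treats fixed base points and Section 4 moving ones. Section 5 specializes both to ROF models, and Section 6 states what remains open.

## 2 Preliminaries on Hadamard Manifolds and the RCPA

### 2.1 Differential Geometry and Convex Analysis

Throughout, $\mathcal M$ is a finite-dimensional Hadamard manifold with distance $d$. We write $\gamma_{p,q}\colon[0,1]\to\mathcal M$ for the geodesic from $p$ to $q$, $\mathrm P_{q\leftarrow p}$ for parallel transport along it, and $\mathcal B_r(p)$ for the closed ball. Tangent and cotangent vectors are identified. Convexity on $\mathcal M$ means geodesic convexity, and $\iota_{\mathcal C}$ is the indicator function of a set $\mathcal C$. The distance is convex on $\mathcal M\times\mathcal M$, and
$$\|\log_pq-\log_pu\|\le d(q,u). \tag{2.1}$$

Let $F$ be proper, convex and lower semicontinuous (lsc). We write $X\in\partial F(p)$ if $F(u)\ge F(p)+\langle X,\log_pu\rangle$ for all $u$. The map $\operatorname{prox}_{\sigma F}$ is nonexpansive, and $p^+=\operatorname{prox}_{\sigma F}(\tilde p)$ satisfies
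$$2\sigma\big(F(p^+)-F(u)\big)\le d^2(u,\tilde p)-d^2(p^+,\tilde p)-d^2(p^+,u)\quad\text{for all }u; \tag{2.2}$$
see Bačák (2014b, Ch. 2.2).

The function $\frac12d^2(\cdot,q)$ has gradient $-\log_yq$ at $y$, and its Hessian $H$ fixes $\log_yq$. Suppose that the sectional curvature is at least $-\kappa$ along $\gamma_{y,q}$. Then the Hessian comparison theorem (Lee 2018, Ch. 11) and the inequality $s\coth s\le1+s^2/3$ give
$$0\preceq H-\mathrm{id}\preceq\tfrac\kappa3\,d^2(y,q)\,\mathrm{id}. \tag{2.3}$$
The following consequences are of a standard type.

**Lemma 2.1.** *Let $\mathcal B$ be a ball of diameter at most $r$ on which the sectional curvature is at least $-\kappa$. For $m,p,q,u\in\mathcal B$ and $t\in[0,1]$, the following hold.*

*(i)* $d^2(q,u)\le\|\log_pq-\log_pu\|^2+\frac\kappa3r^4$.

*(ii)* $\|\mathrm P_{m\leftarrow p}\log_pq-\log_mq+\log_mp\|\le\frac\kappa3r^2\,d(p,q)$.

*(iii)* $\|\log_m\gamma_{p,q}(t)-(1-t)\log_mp-t\log_mq\|\le t\kappa r^3$.

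*Proof.* By (2.3), the second derivative of $t\mapsto d^2(q,\gamma_{p,u}(t))$ is at most $2(1+\kappa r^2/3)d^2(p,u)$. Taylor's formula at $t=0$ gives (i).

For (ii), put $c=\gamma_{m,p}$ and $Z(t)=\log_{c(t)}q$. Since $\nabla_{\dot c}Z=-H\dot c$, the vector to be estimated equals $-\int_0^1\mathrm P_{m\leftarrow c(t)}(H-\mathrm{id})\dot c\,dt$. Let $\theta$ be the angle between $Z$ and $\dot c$; the integrand vanishes if either is zero. Since $(H-\mathrm{id})Z=0$, we have
$$\|(H-\mathrm{id})\dot c\|\le\tfrac\kappa3\|Z\|^2\|\dot c\|\sin\theta\le\tfrac\kappa3r^2\|Z\|\sin\theta .$$
The vector $\log_{c(t)}p$ is a multiple of $\dot c$. Hence $\|Z\|\sin\theta\le\|Z-\log_{c(t)}p\|\le d(p,q)$ by (2.1).

For (iii), let $y=\gamma_{p,q}(t)$, so that $(1-t)\log_yp+t\log_yq=0$. Transport this identity to $m$ and apply (ii) to both terms. The resulting error is at most $\frac23\kappa r^2t(1-t)d(p,q)$. ∎

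### 2.2 The Linearized Riemannian Chambolle–Pock Algorithm

Let $\mathcal N$ be a second Hadamard manifold, let $\Lambda\colon\mathcal M\to\mathcal N$ be differentiable, and let $n\in\mathcal N$. Put
$$\mathcal Y=\mathcal T_n\mathcal N,\qquad g=G\circ\exp_n,\qquad K=\log_n\circ\,\Lambda,$$
so that $\Phi=F+g\circ K$. As in Bergmann et al. (2021), $F$ and $g$ are always assumed proper, convex and lsc. The first-order optimality system of (1.1) is
$$-DK(p)^*\xi\in\partial F(p),\qquad K(p)\in\partial g^*(\xi). \tag{2.4}$$

For a base point $m$, set $A=DK(m)$ and
$$\mathcal L_m(p,\xi)=F(p)+\langle\xi,K(m)+A\log_mp\rangle-g^*(\xi).$$
Given $\sigma,\tau>0$, $p^{(0)}$ and $\bar\xi^{(0)}=\xi^{(0)}$, one *step* of the linearized RCPA is
$$\begin{aligned}
\tilde p^{(k)}&=\exp_{p^{(k)}}\big(-\sigma\,\mathrm P_{p^{(k)}\leftarrow m}A^*\bar\xi^{(k)}\big),\\
p^{(k+1)}&=\operatorname{prox}_{\sigma F}\big(\tilde p^{(k)}\big),\\
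\xi^{(k+1)}&=\operatorname{prox}_{\tau g^*}\big(\xi^{(k)}+\tau(K(m)+A\log_mp^{(k+1)})\big),\\
\bar\xi^{(k+1)}&=2\xi^{(k+1)}-\xi^{(k)}.
\end{aligned} \tag{2.5}$$

Theorem 4.3 of Bergmann et al. (2021) concerns $n=\Lambda(m)$, where $K(m)=0$ and $A=D\Lambda(m)$. It assumes that $\mathcal L_m$ has a saddle point $(\hat p,\hat\xi)$, that $\sigma\tau\|A\|^2<1$, and that
$$C(k):=\tfrac1\sigma d^2(p^{(k)},\tilde p^{(k)})+\langle\bar\xi^{(k)},A\zeta_k\rangle\ge0\quad\text{for all large }k, \tag{C}$$
where
$$\zeta_k=\mathrm P_{m\leftarrow p^{(k)}}\big(\log_{p^{(k)}}p^{(k+1)}-\mathrm P_{p^{(k)}\leftarrow\tilde p^{(k)}}\log_{\tilde p^{(k)}}\hat p\big)-\log_mp^{(k+1)}+\log_m\hat p .$$
Its conclusion is that the iterates are bounded and converge to a saddle point of $\mathcal L_m$.

## 3 The Algorithm with a Fixed Base Point

### 3.1 Convergence Characterizes Flat Manifolds

A flat Hadamard manifold is a Euclidean space. There, (2.5) converges to a saddle point whenever one exists and $\sigma\tau\|A\|^2<1$ (Chambolle and Pock 2011, Thm. 1). We show that no other Hadamard manifold has this property. The reason is that (2.5) uses parallel transport where the derivative of $\mathcal L_m$ contains the adjoint of $D\log_m$.

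**Theorem 3.1.** *Suppose that $\mathcal M$ is not flat, and let $m\in\mathcal M$. There are a strongly convex $F$, a map $\Lambda=A\log_m\colon\mathcal M\to\mathbb R$ and convex lsc functions $G_1,G_2$ on $\mathbb R$ with the following properties.*

*(i) For $G=G_1$ and for $G=G_2$, the function $\mathcal L_m$ has a unique saddle point $(\hat p,\hat\xi)$. For all $\sigma,\tau>0$ and all initial values, the iterates $p^{(k)}$ converge to a point different from $\hat p$.*

*(ii) $G_1$ is Lipschitz continuous, and $F+G_1\circ\Lambda$ is strongly convex.*

*(iii) For $G=G_2$, we always have $\xi^{(k)}\to\infty$.*

*Proof.* The endomorphism $Q_p=D\log_m(p)\circ\mathrm P_{p\leftarrow m}$ of $\mathcal T_m\mathcal M$ fixes $\log_mp$. If every $Q_p$ were a multiple of the identity, then every $Q_p$ would be the identity. In that case $\log_m$ would be an isometry, and $\mathcal M$ would be flat. Hence there are a point $\hat p$ and a unit vector $e$ such that $e$ and $Q_{\hat p}e$ are linearly independent.

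Choose $v\in\mathcal T_m\mathcal M$ with $\langle v,Q_{\hat p}e\rangle=1$ and $\langle v,e\rangle=-1$. Define $\Lambda=\langle v,\log_m\cdot\rangle$ and
$$c(t)=\exp_{\hat p}(t\,\mathrm P_{\hat p\leftarrow m}e),\qquad h(t)=\Lambda(c(t)),\qquad a(t)=\langle\mathrm P_{c(t)\leftarrow m}v,\dot c(t)\rangle .$$
Then $h'(0)=1$ and $a(0)=-1$. Fix $\varepsilon>0$ such that $h'>0$, $a<0$ and $4\varepsilon|h''|\le1$ on $[-\varepsilon,\varepsilon]$.

Let $F(c(t))=\frac12(t-\varepsilon)^2$ for $|t|\le\varepsilon$, and let $F=+\infty$ off this geodesic segment. For a closed interval $I$, let $G(y)=\sup_{\xi\in I}\xi\,(y-h(0))$. We take $I=[0,2\varepsilon]$ for $G_1$ and $I=[0,\infty)$ for $G_2$. Then
$$\mathcal L_m(c(t),\xi)=\tfrac12(t-\varepsilon)^2+\xi\,(h(t)-h(0)),\qquad|t|\le\varepsilon,\ \xi\in I. \tag{3.1}$$
For $\xi\in[0,2\varepsilon]$, this is $\frac12$-strongly convex in $t$, which proves (ii). At $t=0$ it is independent of $\xi$, and its $t$-derivative is $\xi-\varepsilon$. Hence $(\hat p,\varepsilon)$ is a saddle point. Since saddle points form a product set, the same facts show that it is the only one.

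For $k\ge1$ we have $p^{(k)}=c(t_k)$, and $\xi^{(k)}$ is the projection of $\xi^{(k-1)}+\tau(h(t_k)-h(0))$ onto $I$. Moreover, $t_{k+1}$ minimizes the strictly convex function
$$\varphi_k(t)=\tfrac1{2\sigma}d^2(c(t),\tilde p^{(k)})+\tfrac12(t-\varepsilon)^2$$
on $[-\varepsilon,\varepsilon]$, and
$$\varphi_k'(t_k)=\bar\xi^{(k)}a(t_k)+t_k-\varepsilon. \tag{3.2}$$
In particular, $t_{k+1}\ge t_k$ whenever (3.2) is nonpositive.

Suppose that $t_k\le0$ for all $k\ge2$. Then $(\xi^{(k)})_{k\ge1}$ is nonincreasing, so $\bar\xi^{(k)}$ has a nonnegative limit and $\limsup\varphi_k'(t_k)\le-\varepsilon$. Thus $t_k$ is eventually nondecreasing, and both $t_k$ and $\tilde p^{(k)}$ converge. It follows that $\varphi_k'(t_{k+1})-\varphi_k'(t_k)\to0$. But $t_{k+1}<\varepsilon$ implies $\varphi_k'(t_{k+1})\ge0$, a contradiction.

Hence $t_k>0$ for some $k\ge2$. Then $\xi^{(k)}\ge\xi^{(k-1)}\ge0$, so $\bar\xi^{(k)}\ge0$ and $t_{k+1}\ge t_k$. By induction, $(t_j)_{j\ge k}$ is nondecreasing and has a positive limit, which proves (i). For $I=[0,\infty)$, each further step increases the dual variable by at least $\tau(h(t_k)-h(0))>0$. This proves (iii). ∎

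The same construction shows that the assertion about the dual limit in Theorem 4.3 of Bergmann et al. (2021) can fail even when (C) holds.

**Example 3.2.** Take $I=\mathbb R$ above, so that $(\hat p,\varepsilon)$ is still a saddle point. Start at $(\hat p,-\varepsilon)$. By (3.2), the iterates are constant. Therefore $\zeta_k=\mathrm P_{m\leftarrow\hat p}\log_{\hat p}\tilde p^{(k)}=-\sigma A^*\bar\xi^{(k)}$, and $C(k)=0$ for all $k$. Yet $(\hat p,-\varepsilon)$ is not a saddle point, because the $t$-derivative of (3.1) there equals $-2\varepsilon$.

### 3.2 A Lower Bound for All Proximal Methods

One might hope that a different iteration works efficiently whenever $F$ and $g$ are convex and a saddle point exists. The next result excludes this. It uses the classical device of hiding a direction in high dimension (Nemirovski and Yudin 1983).

**Theorem 3.3.** *There is $\delta>0$ such that the following holds for every $\nu\ge2$. In hyperbolic space $\mathbb H^{\nu+1}$ there are a point $m$, a real-valued map $\Lambda=A\log_m$ with $\|A\|=1$, and a random compact convex set $\mathcal C\subset\mathcal B_3(m)$ such that, for $F=\iota_{\mathcal C}$ and $G(y)=y$:*

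*(i) $\mathcal L_m$ has a saddle point.*

*(ii) Any algorithm that accesses $F$ through at most $N$ evaluations of $F$ or its proximal maps returns a point with $\Phi<\min\Phi+\delta$ with probability at most $(N+1)e^{-\nu/4}$.*

*Both statements also hold with $G$ the indicator function of a suitable half-line. In that case $\Phi$ is the indicator function of a single point.*

*Proof.* Let $\Sigma$ be a totally geodesic hyperplane at distance $1$ from $m$, with foot point $o$. Put $\Lambda=-\langle\log_mo,\log_m\cdot\rangle$. For $p\in\Sigma$, the formulas for right triangles give $\Lambda(p)=-\psi(d(o,p))$, where
$$\psi(t)=\tanh(1)\,r\coth r,\qquad\cosh r=\cosh(1)\cosh t .$$
The function $\psi$ is strictly increasing. Set $\delta=\psi(2)-\psi(1)$.

Let $s$ be uniformly distributed on $\{\pm\nu^{-1/2}\}^\nu\subset\mathcal T_o\Sigma$, and put $q_s=\exp_o(2s)$. Let $\mathcal C$ be the convex hull of $q_s$ and $\mathcal C_0=\Sigma\cap\mathcal B_1(o)$. In the Klein model of $\Sigma$ centered at $o$, convexity is Euclidean convexity, $\mathcal C_0$ is the ball of radius $\tanh1$, and $q_s=\tanh(2)\,s$. Thus $q_s$ is the unique minimizer of $\Lambda$ on $\mathcal C$.

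For $G(y)=y$, the pair $(q_s,1)$ is a saddle point. For $G=\iota_{(-\infty,-\psi(2)]}$, we have $\Phi=\iota_{\{q_s\}}$, and $(q_s,0)$ is a saddle point. In both cases, $\Phi(p)<\min\Phi+\delta$ forces $p\in\mathcal C\setminus\mathcal C_0$.

Every proximal map of $F$ is the projection onto $\mathcal C$, and this projection also determines the values of $F$. Fix a point $z$, and let $y$ be its projection onto $\mathcal C_0$. The convex set
$$W=\{q\in\Sigma:\langle\log_yz,\log_yq\rangle\le0\}$$
contains $\mathcal C_0$. If it contains $q_s$, then it contains $\mathcal C$, and $y$ is also the projection of $z$ onto $\mathcal C$. In the Klein model, $W$ is either all of $\Sigma$ or a set $\{x:\langle e,x\rangle\le t\}$ with $\|e\|=1$ and $t\ge\tanh1>\frac34$. By Hoeffding's inequality, the two projections of $z$ therefore differ with probability at most
$$\Pr\big(\langle e,s\rangle>\tfrac34\big)\le e^{-9\nu/32}\le e^{-\nu/4}.$$

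Now fix any internal randomness of the algorithm, and run it for at most $N$ queries with the answers belonging to $\mathcal C_0$. The queries and the output are at most $N+1$ points that do not depend on $s$. With probability at least $1-(N+1)e^{-\nu/4}$, the two projections agree at all of these points. In that event the run for $\mathcal C$ is identical, and its output does not lie in $\mathcal C\setminus\mathcal C_0$. ∎

## 4 The Algorithm with a Moving Base Point

Theorem 3.3 indicates which hypotheses a dimension-free rate requires. Convexity has to concern $\Phi$ itself, and $G$ should not encode constraints. Constraints in $F$ remain allowed. In this section we assume:

**(A)** $g$ is real-valued, $K$ is of class $C^2$, $m_0\in\operatorname{dom}F$, and $S=\{p:\Phi(p)\le\Phi(m_0)\}$ is bounded.

Then $S$ is compact and $\Phi$ attains its minimum $\Phi_*$. We put $\Delta=\Phi(m_0)-\Phi_*$. Neither a saddle point nor a global curvature bound is assumed.

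### 4.1 Statement of the Algorithm

Fix a nonempty bounded set $\Xi\subset\mathcal Y$ of dual starting values, for instance $\Xi=\{0\}$. If $g$ is Lipschitz continuous, one may take $\Xi=\operatorname{dom}g^*$ and always continue from the latest dual iterate.

**Algorithm 1** (RCPA with a moving base point). Choose $\vartheta\in(0,1)$. Set $m\leftarrow m_0$ and $T\leftarrow1$, and repeat the following *epoch*.

1. Set $A=DK(m)$, $\sigma=1/T$, $\tau=\vartheta T/\max\{1,\|A\|^2\}$ and $p^{(0)}=z^{(0)}=m$. Choose $\xi^{(0)}\in\Xi$.
2. For $k=1,\dots,T$, compute $(p^{(k)},\xi^{(k)})$ by (2.5) and set $z^{(k)}=\gamma_{z^{(k-1)},p^{(k)}}(1/k)$. If
$$\Phi(z^{(k)})\le\Phi(m)-k\sigma^3, \tag{4.1}$$
set $m\leftarrow z^{(k)}$ and end the epoch.
3. If (4.1) failed for every $k$, call the epoch a *null epoch*. Record $m_T=m$ and the mean $\eta_T$ of $\xi^{(1)},\dots,\xi^{(\lceil\sqrt T\rceil)}$. Then set $T\leftarrow2T$.

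We call $T$ the *level* of the epoch. We write $m^{[N]}$ for the base point after $N$ steps (2.5) in total. Beyond (2.5), each step costs one geodesic interpolation and one evaluation of $\Phi$.

### 4.2 Convergence

By compactness, there are $\kappa,\beta\ge0$ and $L,\ell\ge1$ such that the following hold for all $m\in S$ and $p\in\mathcal B_1(m)$:

- the sectional curvatures at $p$ are at least $-\kappa$;
- $\|DK(p)\|\le L$ and $\|K(p)-K(m)-DK(m)\log_mp\|\le\beta\,d^2(m,p)$;
- all elements of $\Xi$, and all subgradients of $g$ at points within distance $L$ of $K(m)$, have norm at most $\ell$.

These constants enter the analysis only. The algorithm does not use them.

**Theorem 4.1.** *Suppose that (A) holds. Then Algorithm 1 leaves every level after finitely many steps, and the following statements hold.*

*(i) The sequence $(m_T,\eta_T)$ is bounded, and each of its cluster points solves (2.4).*

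*(ii) If $\Phi$ is convex, then $\Phi(m^{[N]})-\Phi_*\le CN^{-1/2}$ for all $N\ge1$.*

*(iii) If $\Phi$ is convex and $\Phi-\Phi_*\ge\frac\mu2\operatorname{dist}^2(\cdot,\operatorname{argmin}\Phi)$ on $S$ for some $\mu>0$, then for all $N\ge1$,*
$$\Phi(m^{[N]})-\Phi_*\le\frac C{N^2},\qquad\operatorname{dist}(m^{[N]},\operatorname{argmin}\Phi)\le\frac CN .$$

*The constant $C$ is bounded by a universal polynomial in $\kappa,\beta,L,\ell,\Delta,\vartheta^{-1},(1-\vartheta)^{-1}$, together with $\operatorname{diam}S$ in (ii) and $\mu^{-1}$ in (iii).*

**Remark 4.2.** The linearized problem at a point $\bar m$ is itself of the form (1.1), with the smooth map $K=D\Lambda(\bar m)\log_{\bar m}$. So the theorem covers both the exact and the linearized problem. In particular, part (iii) applies to the instance $G_1$ of Theorem 3.1, on which the fixed base point fails.

The proof rests on two lemmas. The first is the basic estimate of Chambolle and Pock (2011), with an explicit curvature term in place of $C(k)$.

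**Lemma 4.3.** *Consider any epoch. Suppose that $u\in\operatorname{dom}F$ and the points $p^{(0)},\dots,p^{(k)},\tilde p^{(0)},\dots,\tilde p^{(k-1)}$ lie in a ball as in Lemma 2.1. Then for every $\xi\in\operatorname{dom}g^*$,*
$$\begin{aligned}
&\sum_{j=1}^k\big[\mathcal L_m(p^{(j)},\xi)-\mathcal L_m(u,\xi^{(j)})\big]+\frac{1-\vartheta}{2\sigma}d^2(p^{(k)},u)+\frac1{2\tau}\|\xi^{(k)}-\xi\|^2\\
&\qquad\le\frac1{2\sigma}d^2(m,u)+\frac1{2\tau}\|\xi^{(0)}-\xi\|^2+\frac{k\kappa r^4}\sigma .
\end{aligned}$$

*Proof.* Put $Y_j=\log_mp^{(j)}-\log_mu$. Put $\delta_j=\xi^{(j)}-\xi^{(j-1)}$ for $j\ge1$, and $\delta_0=0$. Fix $0\le j<k$, and write $p,\tilde p,p^+$ for $p^{(j)},\tilde p^{(j)},p^{(j+1)}$. The vector $X=\log_p\tilde p$ has norm at most $r$. By (2.1) and Lemma 2.1(i),
$$d^2(u,\tilde p)-d^2(p^+,\tilde p)\le d^2(p,u)-d^2(p,p^+)+2\langle X,\log_pp^+-\log_pu\rangle+\tfrac\kappa3r^4 .$$
Since $\mathrm P_{m\leftarrow p}X=-\sigma A^*\bar\xi^{(j)}$, Lemma 2.1(ii) gives
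$$\langle X,\log_pp^+-\log_pu\rangle\le-\sigma\langle\bar\xi^{(j)},AY_{j+1}\rangle+\tfrac23\kappa r^4 .$$
Inserting both estimates into (2.2), we obtain
$$F(p^+)-F(u)\le\frac{d^2(p,u)-d^2(p^+,u)-d^2(p,p^+)}{2\sigma}-\langle\bar\xi^{(j)},AY_{j+1}\rangle+\frac{\kappa r^4}\sigma .$$
Applied to the dual step, (2.2) yields
$$\begin{aligned}
g^*(\xi^{(j+1)})-g^*(\xi)\le{}&\frac{\|\xi^{(j)}-\xi\|^2-\|\xi^{(j+1)}-\xi\|^2-\|\delta_{j+1}\|^2}{2\tau}\\
&+\langle\xi^{(j+1)}-\xi,K(m)+A\log_mp^+\rangle .
\end{aligned}$$
Adding these two inequalities bounds $\mathcal L_m(p^+,\xi)-\mathcal L_m(u,\xi^{(j+1)})$ by the sum of the three fractions and $\langle\delta_{j+1}-\delta_j,AY_{j+1}\rangle$.

We now sum over $j$ and use
$$\sum_{j=0}^{k-1}\langle\delta_{j+1}-\delta_j,AY_{j+1}\rangle=\langle\delta_k,AY_k\rangle-\sum_{j=1}^{k-1}\langle\delta_j,A(Y_{j+1}-Y_j)\rangle .$$
Since $\sigma\tau\|A\|^2\le\vartheta$, we have $|\langle\delta,AY\rangle|\le\frac1{2\tau}\|\delta\|^2+\frac\vartheta{2\sigma}\|Y\|^2$ for all $\delta$ and $Y$. Moreover, $\|Y_k\|\le d(p^{(k)},u)$ and $\|Y_{j+1}-Y_j\|\le d(p^{(j)},p^{(j+1)})$ by (2.1). The resulting terms are absorbed by the negative ones, and the claim follows. ∎

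The second lemma shows that a null epoch certifies approximate optimality of its base point.

**Lemma 4.4.** *There are constants $c,R,E\ge1$, polynomially bounded in $\kappa,\beta,L,\ell,\Delta,\vartheta^{-1},(1-\vartheta)^{-1}$, with the following property. In every null epoch and for every integer $1\le k\le T/E$, the mean $\eta^{(k)}=\frac1k\sum_{j=1}^k\xi^{(j)}$ satisfies $\|\eta^{(k)}\|\le R$ and*
$$\Phi(m)\le\mathcal L_m(u,\eta^{(k)})+\frac ck\max\{\sigma,d(m,u)\}\quad\text{for all }u\in\mathcal M. \tag{4.2}$$

*Proof.* By (4.1), all base points lie in $S$. Define
$$c_0=\Delta+2L\ell+1,\qquad c_1=1+\frac{2L^2\ell^2}\vartheta,\qquad c=c_1+\frac12,\qquad R=\ell+\sqrt{\frac{2c_1}{1-\vartheta}},$$
$$R_1=8LR+c_0,\qquad E=R_1+\ell\beta R_1^2+8\kappa L\ell R_1^3+16\kappa R_1^4 .$$
We may assume that $T\ge E$, so that $R_1\sigma\le1$.

*The first iterate.* We claim that $s:=d(p^{(1)},m)\le c_0\sigma$. We have $b:=d(m,\tilde p^{(0)})\le\sigma L\ell$ and $d(p^{(1)},\tilde p^{(0)})\ge|s-b|$. So (2.2) with $u=m$ gives
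$$F(m)-F(p^{(1)})\ge s^2/\sigma-L\ell s. \tag{4.3}$$
The function $g\circ K$ is $L\ell$-Lipschitz on $\mathcal B_1(m)$. If $s\le1$, the failure of (4.1) for $z^{(1)}=p^{(1)}$ yields $F(m)-F(p^{(1)})\le L\ell s+\sigma^3$. Together with (4.3), this gives $s\le2L\ell\sigma+\sigma^2\le c_0\sigma$.

If $s>1$, put $y=\gamma_{m,p^{(1)}}(1/s)\in\mathcal B_1(m)$. By convexity,
$$F(m)-F(p^{(1)})\le s\,(F(m)-F(y))\le s\,(\Delta+L\ell).$$
Again (4.3) gives $s\le c_0\sigma$.

*The later iterates.* We show by induction that
$$d(p^{(j)},m)\le R\sigma,\qquad\|\xi^{(j)}\|\le R\qquad\text{for }0\le j\le T/E. \tag{4.4}$$
This holds for $j=0$. Let $1\le k\le T/E$, and suppose that it holds for all $j<k$. For these $j$ we have $\|\bar\xi^{(j)}\|\le3R$, and hence $d(\tilde p^{(j)},m)\le4LR\sigma$. Since the proximal map is nonexpansive,
$$d(p^{(k)},m)\le d(\tilde p^{(k-1)},\tilde p^{(0)})+d(p^{(1)},m)\le R_1\sigma .$$
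Thus Lemmas 2.1 and 4.3 apply in $\mathcal B_{R_1\sigma}(m)$ with $r=2R_1\sigma$. By convexity, this ball also contains $z^{(1)},\dots,z^{(k)}$.

Let $\bar X=\frac1k\sum_{j=1}^k\log_mp^{(j)}$. Lemma 2.1(iii) gives
$$\|j\log_mz^{(j)}-(j-1)\log_mz^{(j-1)}-\log_mp^{(j)}\|\le\kappa r^3 .$$
Summing over $j$ shows that $\|\log_mz^{(k)}-\bar X\|\le\kappa r^3$. Convexity of $F$ gives $F(z^{(k)})\le\frac1k\sum_{j=1}^kF(p^{(j)})$.

Choose $\xi\in\partial g(K(z^{(k)}))$, so that $\|\xi\|\le\ell$. The Fenchel–Young equality and the failure of (4.1), with $k\sigma^3\le\sigma^2$, imply
$$\begin{aligned}
\frac1k\sum_{j=1}^k\mathcal L_m(p^{(j)},\xi)&\ge\Phi(z^{(k)})+\langle\xi,K(m)+A\bar X-K(z^{(k)})\rangle\\
&\ge\Phi(m)-\sigma^2-\ell\beta R_1^2\sigma^2-L\ell\kappa r^3 .
\end{aligned}$$
We insert this into Lemma 4.3. The error terms, including $k\kappa r^4/\sigma$, add up to at most $kE\sigma^2\le\sigma$. Also $\frac1{2\tau}\|\xi^{(0)}-\xi\|^2\le(c_1-1)\sigma$. Hence, for all $u\in\mathcal B_\sigma(m)\cap\operatorname{dom}F$,
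$$\begin{aligned}
&\sum_{j=1}^k\big[\Phi(m)-\mathcal L_m(u,\xi^{(j)})\big]+\frac{1-\vartheta}{2\sigma}d^2(p^{(k)},u)+\frac1{2\tau}\|\xi^{(k)}-\xi\|^2\\
&\qquad\le\frac{d^2(m,u)}{2\sigma}+c_1\sigma .
\end{aligned} \tag{4.5}$$
For $u=m$ the sum is nonnegative, because $\mathcal L_m(m,\cdot)\le\Phi(m)$. Since $\sigma\tau\le1$, we obtain (4.4) for $j=k$. This completes the induction and shows that $\|\eta^{(k)}\|\le R$.

*The certificate.* For $d(m,u)\le\sigma$, inequality (4.2) follows from (4.5) and the concavity of $\mathcal L_m(u,\cdot)$. Otherwise put $t=\sigma/d(m,u)$ and $u'=\gamma_{m,u}(t)$. Since $\log_mu'=t\log_mu$, we have
$$\Phi(m)-\frac{c\sigma}k\le\mathcal L_m(u',\eta^{(k)})\le(1-t)\Phi(m)+t\,\mathcal L_m(u,\eta^{(k)}).$$
Rearranging and dividing by $t$ gives (4.2). ∎

*Proof of Theorem 4.1.* Put $e_T=\Phi(m_T)-\Phi_*$ and $e_{1/2}=\Delta$. An epoch of level $T$ that ends through (4.1) after $k$ steps lowers $\Phi$ by at least $k/T^3$. So the number of steps taken at level $T$, including its null epoch, satisfies
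$$N_T\le T^3e_{T/2}+T<\infty. \tag{4.6}$$

To prove (i), note that Lemma 4.4 applies with $k=\lceil\sqrt T\rceil$ for large $T$. Hence $(m_T,\eta_T)$ is bounded. Let $(p,\xi)$ be a cluster point; then $p\in S$. Passing to the limit in (4.2), with $F$ and $g^*$ lsc, gives
$$F(p)+g(K(p))+g^*(\xi)\le F(u)+\langle\xi,K(p)+DK(p)\log_pu\rangle\quad\text{for all }u .$$
The choice $u=p$ forces equality in the Fenchel–Young inequality, so $K(p)\in\partial g^*(\xi)$. What remains of the inequality is $-DK(p)^*\xi\in\partial F(p)$.

Now let $\Phi$ be convex. Consider the null epoch of level $T$, and let $u\in\mathcal B_\sigma(m)$. Then $\mathcal L_m(u,\cdot)\le\Phi(u)+\ell\beta\sigma^2$. If $T\ge E$, we apply (4.2) with $k=\lfloor T/E\rfloor\ge T/(2E)$. If $T<E$, we use $\Phi(m)-\Phi(u)\le\Delta$. In both cases,
$$\Phi(m)-\Phi(u)\le C_1\sigma^2,\qquad C_1=2cE+\ell\beta+\Delta E^2 .$$
By convexity along geodesics issuing from $m$, this extends to
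$$\Phi(m_T)-\Phi(u)\le\frac{C_1}T\max\Big\{\frac1T,\,d(m_T,u)\Big\}\quad\text{for all }u\in\mathcal M. \tag{4.7}$$

Let $u$ be the minimizer nearest to $m_T$. Then $d(m_T,u)\le\operatorname{diam}S$, and in case (iii) also $d(m_T,u)\le\sqrt{2e_T/\mu}$. Therefore $e_T\le C_2T^{-a}$, where

- $a=1$ and $C_2=C_1\max\{1,\operatorname{diam}S\}$ in case (ii);
- $a=2$ and $C_2=\max\{C_1,2C_1^2/\mu\}$ in case (iii).

This bound also holds for $T=1/2$. By (4.6), $N_T\le5C_2T^{3-a}$. If the $N$-th step is taken at level $T$, summation over the levels $1,2,4,\dots,T$ gives $N\le10C_2T^{3-a}$. Consequently,
$$\Phi(m^{[N]})-\Phi_*\le e_{T/2}\le4C_2T^{-a}\le4C_2\Big(\frac{10C_2}N\Big)^{a/(3-a)} .$$
The exponent is $\frac12$ for $a=1$ and $2$ for $a=2$. The distance estimate follows from the growth condition. ∎

### 4.3 Convergence to a Single Minimizer

Estimate (4.7) concerns a single epoch. It therefore remains valid if $K$ and $g$ change between epochs, as long as the constants stay uniform. Combined with Tikhonov regularization, this gives convergence of the whole sequence when minimizers are not unique.

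**Theorem 4.5.** *Suppose that (A) holds and that $\Phi$ is convex. Put $\phi=\frac12d^2(\cdot,m_0)$. At level $T$ of Algorithm 1, replace $K$ by $(K,T^{-1/2}\phi)$, $g$ by $(y,t)\mapsto g(y)+t$, $\Xi$ by $\Xi\times\{1\}$, and $\Phi$ by $\Phi_T=\Phi+T^{-1/2}\phi$. Then $m^{[N]}$ converges to the minimizer $p^*$ of $\Phi$ nearest to $m_0$.*

*Proof.* We have $\Phi_{2T}\le\Phi_T$ and $\phi(m_0)=0$. So every base point of level $T$ satisfies $\Phi_T(m)\le\Phi(m_0)$. Thus $m\in S$ and $\Phi_T(m)-\inf\Phi_T\le\Delta$. Every level is finite, the remaining constants can be chosen independently of $T$, and (4.7) holds for $\Phi_T$. Define
$$\Theta_T(p)=\sqrt T\,\big(\Phi_T(p)-\Phi_T(p^*)\big)=\sqrt T\,(\Phi(p)-\Phi_*)+\phi(p)-\phi(p^*).$$
By (4.7), $\limsup_T\Theta_T(m_T)\le0$.

Suppose that $y_i\in S$, $T_i\to\infty$ and $\limsup_i\Theta_{T_i}(y_i)\le0$. Then every cluster point $y$ of $(y_i)$ minimizes $\Phi$ and satisfies $\phi(y)\le\phi(p^*)$. Since $\operatorname{argmin}\Phi$ is closed and convex, $y=p^*$. Hence $y_i\to p^*$, and then $\sqrt{T_i}\,(\Phi(y_i)-\Phi_*)\to0$.

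Applied to $(m_T)$, this observation gives $\Theta_{2T}(m_T)\to0$. Every base point $m$ of level $2T$ satisfies $\Theta_{2T}(m)\le\Theta_{2T}(m_T)$. So the observation applies to the whole sequence $(m^{[N]})$. ∎

## 5 ROF Models on Hadamard Manifolds

Let $f=(f_i)\in\mathcal M^{d_1\times d_2}$ be an image. Let $J_i$ consist of the right and lower neighbors of pixel $i$, where these exist. For $\alpha>0$ and $q\in[1,\infty)$, the ROF energy is
$$\mathcal E_q(p)=\frac1{2\alpha}\sum_id^2(p_i,f_i)+\sum_i\Big(\sum_{j\in J_i}d^q(p_i,p_j)\Big)^{1/q}. \tag{5.1}$$
The case $q=1$ is the anisotropic model and $q=2$ the isotropic one.

Let $F$ be the first term of (5.1). For every base image $m$, the second term equals $g_m\circ K_m$, where
$$K_m(p)=\big(\mathrm P_{m_i\leftarrow p_i}\log_{p_i}p_j\big)_{i,\,j\in J_i},\qquad g_m(Y)=\sum_i\Big(\sum_{j\in J_i}\|Y_{ij}\|^q\Big)^{1/q}.$$
The operator $DK_m(m)$ is the covariant derivative of $p\mapsto(\log_{p_i}p_j)$ at $m$. Bergmann et al. (2021, Sect. 5) express it and its adjoint by Jacobi fields, and they give $\operatorname{prox}_{\tau g_m^*}$ in closed form for $q=1,2$.

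We first show that for a fixed base point, no bound on the product $\sigma\tau$ guarantees convergence.

**Proposition 5.1.** *Let $o\in\mathbb H^2$, and consider the two-pixel signal $f=(o,o)$ with base point $m=f$, so that $(f,0)$ is a saddle point of $\mathcal L_m$. For every $\rho>0$ there are $\alpha,\sigma,\tau>0$ with $\sigma\tau=\rho$, and initial values, for which the iterates $(p^{(k)},\xi^{(k)})_{k\ge1}$ of (2.5) are periodic and not constant.*

*Proof.* Identify $\mathcal T_o\mathbb H^2$ with $\mathbb C$. We have $A(X_1,X_2)=X_2-X_1$, and $\operatorname{prox}_{\tau g^*}$ is the projection $\Pi$ onto the unit disc. Write $x\oplus w=\log_o\exp_y(\mathrm P_{y\leftarrow o}w)$, where $y=\exp_ox$. This operation commutes with rotations. On signals $p^{(k)}=(\exp_o(-x_k),\exp_ox_k)$, iteration (2.5) therefore reads
$$x_{k+1}=\frac{x_k\oplus(-\sigma\bar\xi^{(k)})}{1+\sigma/\alpha},\qquad\xi^{(k+1)}=\Pi(\xi^{(k)}+2\tau x_{k+1}). \tag{5.2}$$

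Let $\lambda=e^{\mathrm i\omega}$, where $\omega=2\pi/\nu$ and $\nu$ is a large integer. Put
$$\zeta=-2\rho\,\frac{2\lambda-1}{\lambda-1}=\rho\big(-3+\mathrm i\cot(\omega/2)\big).$$
For large $\nu$ we have $|\zeta|>2$ and $\arg(1+\zeta)>\omega$.

For $a>0$, the point $y(a)=a\oplus(a\zeta)$ lies in the upper half-plane. As $a\to0$, we have $\arg y(a)\to\arg(1+\zeta)$. The triangle with vertices $o$, $\exp_oa$ and $\exp_oy(a)$ has the angle $\chi=\pi-\arg\zeta\in(0,\pi)$ at $\exp_oa$. The hyperbolic cotangent rule gives
$$\sin\chi\,\cot(\arg y(a))=\sinh a\,\coth(a|\zeta|)-\cosh a\,\cos\chi .$$
The right-hand side tends to $\infty$ as $a\to\infty$, so $\arg y(a)\to0$. Hence we can fix $a$ with $\arg y(a)=\omega$. By the triangle inequality, $|y(a)|\ge(|\zeta|-1)a>a$.

Set $\sigma=a|\zeta|$ and $\tau=\rho/\sigma$, and define $\alpha>0$ by $1+\sigma/\alpha=|y(a)|/a$. Consider
$$x_k=a\lambda^k\quad(k\ge1),\qquad\xi^{(k)}=\frac{2\tau a\lambda^{k+1}}{\lambda-1}\quad(k\ge0).$$
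Since $|2\lambda-1|\ge1$, we have $|\xi^{(k)}|\le a|\zeta|/\sigma=1$. So the dual equation in (5.2) holds for all $k\ge0$. For $k\ge1$ we have $-\sigma\bar\xi^{(k)}=\zeta x_k$, so the primal equation holds for these $k$ as well.

It remains to find $x_0$ with $x_0\oplus w=y(a)$, where $w=-\sigma\xi^{(0)}$. Put $\tilde p=\exp_oy(a)$. The continuous map $u\mapsto\exp_{\tilde p}(-\mathrm P_{\tilde p\leftarrow u}\mathrm P_{u\leftarrow o}w)$ sends $\mathcal B_{|w|}(\tilde p)$ into itself. By Brouwer's theorem it has a fixed point $u$. Then $\log_u\tilde p=\mathrm P_{u\leftarrow o}w$, and we take $x_0=\log_ou$. ∎

With a moving base point, we recover the accelerated Euclidean rate for the model (5.1) itself.

**Corollary 5.2.** *Let $\mathcal M$ be any Hadamard manifold, and let $\hat p$ be the minimizer of $\mathcal E_q$. Run Algorithm 1 from any initial image. In the epoch with base point $m$, use $(K_m,g_m)$ and any $\xi^{(0)}\in\operatorname{dom}g_m^*$. Then*
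$$\mathcal E_q(m^{[N]})-\mathcal E_q(\hat p)=O(N^{-2}),\qquad d(m^{[N]},\hat p)=O(N^{-1}).$$

*Proof.* The distances $d(p_i,p_j)$ are convex in $p$, and the $q$-norm is convex and monotone on nonnegative vectors. Hence $\mathcal E_q$ is $\frac1\alpha$-strongly convex. It therefore has bounded sublevel sets and satisfies the growth condition with $\mu=1/\alpha$.

The map $(m,p)\mapsto K_m(p)$ is smooth, and every $g_m$ is Lipschitz continuous with constant $\sqrt{2d_1d_2}$. So the constants of Section 4.2 are uniform in $m\in S$. Thus (4.6) and (4.7) hold, and the proof of Theorem 4.1(iii) applies unchanged. ∎

## 6 Conclusions

Condition (C) can be removed from the convergence theorem for the linearized RCPA only on flat manifolds. Once the base point follows a descent test, the same iteration needs no such condition and treats the original problem. For convex objectives with quadratic growth, it converges at the rate $O(N^{-2})$ without knowledge of the curvature or of the growth constant.

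Some questions remain open. For merely convex $\Phi$, our rate $O(N^{-1/2})$ matches the subgradient method but falls short of the rate $O(N^{-1})$ known for linear operators in Euclidean space. We do not know whether $O(N^{-1})$ is attainable under (A). Our statement about the dual variables concerns cluster points only. Finally, the analysis does not cover positive curvature, and we have not tested Algorithm 1 numerically.

## References

Bačák, M. (2014a). Computing medians and means in Hadamard spaces. *SIAM J. Optim.* 24, 1542–1566.

Bačák, M. (2014b). *Convex Analysis and Optimization in Hadamard Spaces.* De Gruyter.

Bergmann, R., R. Herzog, M. Silva Louzeiro, D. Tenbrinck and J. Vidal-Núñez (2021). Fenchel duality theory and a primal-dual algorithm on Riemannian manifolds. *Found. Comput. Math.* 21, 1465–1504. arXiv:1908.02022.

Bergmann, R., J. Persch and G. Steidl (2016). A parallel Douglas–Rachford algorithm for minimizing ROF-like functionals on images with values in symmetric Hadamard manifolds. *SIAM J. Imaging Sci.* 9, 901–937.

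Chambolle, A. and T. Pock (2011). A first-order primal-dual algorithm for convex problems with applications to imaging. *J. Math. Imaging Vision* 40, 120–145.

Díaz, M., B. Grimmer and I. McPherson (2026). Nonsmooth Riemannian optimization with inexact manifold primitives via bundle methods. arXiv:2604.27078.

Diepeveen, W. and J. Lellmann (2021). An inexact semi-smooth Newton method on Riemannian manifolds with application to duality-based total variation denoising. arXiv:2102.10309.

Drusvyatskiy, D. and C. Paquette (2019). Efficiency of minimizing compositions of convex functions and smooth maps. *Math. Program.* 178, 503–558.

He, H., R. Liu, Y. Qian and S. Pan (2025). An inexact variable metric proximal linearization method for composite optimization on manifolds. arXiv:2508.12003.

Lee, J. M. (2018). *Introduction to Riemannian Manifolds.* 2nd ed., Springer.

Martínez-Rubio, D. and S. Pokutta (2023). Accelerated Riemannian optimization: handling constraints with a prox to bound geometric penalties. *Conference on Learning Theory.*

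Nemirovski, A. and D. Yudin (1983). *Problem Complexity and Method Efficiency in Optimization.* Wiley.

Ouyang, Y. and Y. Xu (2021). Lower complexity bounds of first-order methods for convex-concave bilinear saddle-point problems. *Math. Program.* 185, 1–35.

Valkonen, T. (2014). A primal-dual hybrid gradient method for nonlinear operators with applications to MRI. *Inverse Problems* 30, 055012.

Weinmann, A., L. Demaret and M. Storath (2014). Total variation regularization for manifold-valued data. *SIAM J. Imaging Sci.* 7, 2226–2257.

Zhang, H. and S. Sra (2016). First-order methods for geodesically convex optimization. *Conference on Learning Theory.*

Zheng, Z., X. Yu, S. Ma and L. Xue (2025). A new inexact manifold proximal linear algorithm with adaptive stopping criteria. arXiv:2508.19234.
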